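\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bM{\mathbb{M}}
\def\bF{\mathbb{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\SN{\mathrm{SN}}
\def\dec{\mathrm{dec}}
\def\rt{\mathrm{t}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\centerline{\LARGE Comparison of pairs of states by $k$-positive maps}
\medskip
\centerline{\LARGE and operator Schmidt rank three}

\bigskip
\begin{center}
Claude\\
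Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Operator convex perspectives and relative entropy are monotone under all positive maps, and two
pairs of states that are mutually convertible by positive maps are so by decomposable maps. We show
that pairs of states nevertheless detect every level of positivity. First, for each $k$ we construct
two pairs of real density matrices of size $O(k^3)$ such that a trace-preserving $k$-positive map
takes the first to the second while no $(k+1)$-positive one does, even with the help of
transposition. Dually, there are states on $\bC^N\otimes\bC^N$ of operator Schmidt rank three,
invariant under partial transposition, with Schmidt number at least $cN^{1/3}$; rank two is known to
force separability. Second, for $2\le k\le\infty$ we prove that pairs of matrices whose limit
generates a II$_1$ factor become equivalent under $k$-positive maps exactly when the factor has the
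$k$-positive approximation property. For free pairs this gives a gap between $k$-positive maps and
channels that is uniform in $k$, and it excludes dimension-free recovery by channels after a
$k$-positive map.
\end{abstract}

{\baselineskip10pt
\tableofcontents
}

\section{Introduction}\label{Sec-1}

Several basic inequalities for two positive operators were proved first for completely positive
maps and were later found to need only positivity. One may suspect a general principle behind this:
whatever a positive map does to two states can also be done by a decomposable map, that is, by the
sum of a completely positive map and a transposed one. This paper shows that the principle fails at
every level of positivity. It also identifies the operator algebraic property that governs the
approximate form of the question.

The evidence for the principle is considerable. Hiai, Ueda and Wada \cite{HUW} extended the
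functional calculus of Pusz and Woronowicz \cite{PW} and used it to define the operator perspective
$\phi_f(A,B)$ of arbitrary positive operators. By \cite[Theorem 4.9 and Proposition 7.10]{HUW}, the
inequality
\begin{align}\label{F-1.1}
\phi_f(\Phi(A),\Phi(B))\le\Phi(\phi_f(A,B))
\end{align}
holds for all normal positive maps $\Phi$ as soon as it holds for compressions by isometries.
Taking the trace gives the data-processing inequality for maximal $f$-divergences
\cite[Proposition 7.13]{HUW}. Positivity also suffices for relative entropy \cite{MR} and for the
sandwiched and $\alpha$-$z$-R\'enyi divergences \cite{Be,HJ}. Jen\v cov\'a and van Luijk \cite{JL}
recently noted that no divergence is known to be monotone under channels without being monotone
under positive maps.

The comparison of pairs of states goes back to Alberti and Uhlmann \cite{AU}, who treated qubits;
see \cite{HJRW,Ma} for higher dimensions. A pair need not be convertible into its transpose by a
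channel \cite{GLW}. For \emph{mutual} convertibility this is the only phenomenon. Indeed, pairs that
are mutually convertible by $2$-positive maps are so by channels (see \cite{Pe,Ku}), and van Luijk
and Wilming \cite{LW} proved that pairs mutually convertible by positive maps are so by decomposable
maps.

Conversion in one direction is dual to a problem on entanglement, namely whether states of operator
Schmidt rank three with positive partial transpose are separable. States of operator Schmidt rank
two are separable in all dimensions \cite{Ca1,DDN}. Cariello proved that rank three gives
separability on $\bC^2\otimes\bC^m$ \cite{Ca2}, and on $\bC^3\otimes\bC^m$ for states invariant
under partial transposition \cite{Ca3}. For such states on $\bC^N\otimes\bC^N$, $N\ge3$, he bounded
the Schmidt number by $N-2$. We know of no earlier entangled example.

Our results are the following two.

(1)\enspace
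For every $k$ there are real pairs $p,q$ of size $O(k^3)$ such that a trace-preserving $k$-positive
map takes $p$ to $q$, but no trace-preserving sum of a $(k+1)$-positive map and a transposed one does
(Theorem \ref{T-4.2}). The same theorem gives states of operator Schmidt rank three, invariant under
partial transposition, with any prescribed Schmidt number $k+1$ and local dimension $O(k^3)$.
Consequently, there are jointly convex divergences that are monotone under all decomposable maps but
not under $k$-positive maps (Corollary \ref{C-4.3}).

(2)\enspace
Suppose that pairs of matrices converge in distribution to a pair generating a II$_1$ factor $\cM$,
and let $2\le k\le\infty$. Then they become mutually convertible by $k$-positive maps, with error
tending to zero, if and only if $\cM$ has the $k$-positive approximation property (Theorem
\ref{T-6.1}). For channels this means that $\cM$ is hyperfinite, whereas the free group factor has
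the property for every finite $k$. Hence the theorems on mutual convertibility quoted above have no
dimension-free approximate version. Moreover, the recovery theorem of \cite{JRSWW} fails for
$k$-positive maps if the recovery is to be made by a channel (Corollary \ref{C-6.4}).

Several earlier ideas enter the proofs. Gaussian matrices were used to produce large Schmidt numbers
in \cite{SWZ,HLLM}. The case $k=\infty$ of Theorem \ref{T-6.1} is a counterpart, for two states, of
the characterizations of amenability by Jung \cite{Ju} and by Atkinson and Kunnawalkam Elayavalli
\cite{AK}. The $k$-positive approximation property of free groups is due to De Canni\`ere and
Haagerup \cite{DH}, and positive factorizations of free group factors through $B(H)$ were
studied by Pisier \cite{Pi}. Our lifting lemma is a tracial variant of a theorem of Robertson and
Smith \cite{RS}.

The paper is arranged as follows. Section \ref{Sec-2} collects the duality between maps and states.
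Section \ref{Sec-3} encodes an interpolation problem for many matrices in a problem for pairs, by
means of the equality case of \eqref{F-1.1} for $f(t)=t^2$. Section \ref{Sec-4} proves (1). Section
\ref{Sec-5} prepares three lemmas on II$_1$ factors, from which (2) is derived in Section
\ref{Sec-6}. The last two sections are independent of Sections \ref{Sec-3} and \ref{Sec-4}.

\section{Preliminary on $k$-positive maps and Schmidt numbers}\label{Sec-2}

We equip the matrix algebra $\bM_n$ with the \emph{normalized} trace $\tr=n^{-1}\Tr$ and the norms
$\|y\|_r:=(\tr\,|y|^r)^{1/r}$. The same norms are used for a II$_1$ factor with its trace $\tau$.
The term `trace-preserving' and the adjoint $\Phi^*$ always refer to these normalized traces.
`$\infty$-positive' means completely positive, and a \emph{channel} is a trace-preserving completely
positive map. Transposition is written as $\rt(y)=y^\rt$. If $\Phi$ is $k$-positive, then so are
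$\Phi^*$ and $\rt\circ\Phi\circ\rt$. Trace-preserving positive maps contract $\|\cdot\|_1$.

A unital positive map satisfies Kadison's inequality $\Phi(y)^2\le\Phi(y^2)$ for $y=y^*$. A unital
$2$-positive map satisfies $\Phi(y)^*\Phi(y)\le\Phi(y^*y)$ for all $y$. If equality holds for both $y$
and $y^*$, then $y$ belongs to the \emph{multiplicative domain}, that is, $\Phi(yz)=\Phi(y)\Phi(z)$
and $\Phi(zy)=\Phi(z)\Phi(y)$ for all $z$; see \cite{Ch}.

\begin{definition}\label{D-2.1}\rm
A \emph{pair} is a couple $p=(a,b)$ of positive elements of trace one. A pair of matrices is
\emph{real} if $a$ and $b$ have real entries. For pairs of matrices $p=(a,b)$ and $q=(a',b')$,
possibly of different sizes, and for $k\in\bN\cup\{\infty\}$ we set
\[
\|\Phi(p)-q\|_1:=\|\Phi(a)-a'\|_1+\|\Phi(b)-b'\|_1,\qquad
\delta_k(p,q):=\min_\Phi\|\Phi(p)-q\|_1,
\]
where $\Phi$ runs over the trace-preserving $k$-positive maps. We define $\delta_\dec(p,q)$ in the
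same way with trace-preserving decomposable maps.
\end{definition}

\begin{lemma}\label{L-2.2}
Let $p,q$ be real pairs, and let $\Phi=\Phi_1+\rt\circ\Phi_2$ be trace-preserving, where
$\Phi_1,\Phi_2$ are $k$-positive. Then $\delta_k(p,q)\le\|\Phi(p)-q\|_1$. In particular,
$\delta_\dec(p,q)=\delta_\infty(p,q)$.
\end{lemma}

\begin{proof}
The maps $\Lambda_0:=\Phi_1+\Phi_2$ and $\Lambda:=(\Lambda_0+\rt\circ\Lambda_0\circ\rt)/2$ are
trace-preserving and $k$-positive. For $y=y^\rt$ we have $\Lambda(y)=(\Phi(y)+\Phi(y)^\rt)/2$. Since
$q$ is real, $\|\Lambda(p)-q\|_1\le\|\Phi(p)-q\|_1$.
\end{proof}

The \emph{operator Schmidt rank} of $W\in\bM_m\otimes\bM_n$ is the least number of elementary
tensors with sum $W$. For $W\ge0$ the \emph{Schmidt number} $\SN(W)$ is the least $k$ such that
$W=\sum_j\xi_j\xi_j^*$ with vectors $\xi_j\in\bC^m\otimes\bC^n$ of Schmidt rank at most $k$. Thus
$\SN(W)\le1$ means that $W$ is separable. For $\Phi:\bM_m\to\bM_n$ we define a pairing by
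\[
\<\Phi,y\otimes z\>:=\tr(\Phi(y^\rt)z).
\]
Up to a positive factor, it is the trace pairing with the Choi matrix
$\sum_{i,j}e_{ij}\otimes\Phi(e_{ij})$. We use the following standard facts (see \cite{TH,SWZ}).
The map $\Phi$ is $k$-positive if and only if its Choi matrix is non-negative on all vectors of
Schmidt rank at most $k$. A Hermitian $W$ is positive with $\SN(W)\le k$ if and only if
$\<\Phi,W\>\ge0$ for all $k$-positive $\Phi$.

The operators relevant to a real pair $p=(a,b)$ are those of the form
\begin{align}\label{F-2.1}
W=a\otimes A+b\otimes B+T\otimes I,\qquad A,B,T\ \mbox{real symmetric}.
\end{align}
They have operator Schmidt rank at most three and are invariant under both partial transpositions.
If $\Phi$ is trace-preserving, then
\begin{align}\label{F-2.2}
\<\Phi,W\>=\tr(\Phi(a)A)+\tr(\Phi(b)B)+\tr\,T,
\end{align}
which depends only on $\Phi(p)$.

\begin{lemma}\label{L-2.3}
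Let $p=(a,b)$ and $q=(a',b')$ be real pairs with $\delta_\infty(p,q)>0$. Then there is a $W\ge0$ of
the form \eqref{F-2.1} such that
\begin{align}\label{F-2.3}
\tr(a'A)+\tr(b'B)+\tr\,T<0.
\end{align}
If $\delta_k(p,q)=0$ in addition, then $\SN(W)>k$.
\end{lemma}

\begin{proof}
The triples $(\Lambda(a),\Lambda(b),\Lambda^*(I))$ with $\Lambda$ completely positive form a convex
cone. It is closed, because $\Lambda^*(I)$ controls the norm of $\Lambda$, and it does not contain
$(a',b',I)$. Separation gives Hermitian $A,B,T$ satisfying \eqref{F-2.3} such that
$\<\Lambda,a\otimes A+b\otimes B+T^\rt\otimes I\>\ge0$ for all such $\Lambda$. Hence
$a\otimes A+b\otimes B+T^\rt\otimes I\ge0$. Both properties survive complex conjugation of $A,B,T$,
so we may replace these matrices by their entrywise real parts. The last assertion follows from
\eqref{F-2.2}.
\end{proof}

The next fact is known \cite{CYT}; we include its short proof.

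\begin{lemma}\label{L-2.4}
Let $W\ge0$ on $\bC^m\otimes\bC^n$, and let $W'$ be its compression to $\bC^m\otimes\bC^{n-1}$.
Then $\SN(W')\le\SN(W)\le\SN(W')+1$.
\end{lemma}

\begin{proof}
The first inequality is clear. Write $W=\sum_j\xi_j\xi_j^*$ and $\xi_j=\xi_j'+\zeta_j\otimes e_n$
with $\xi_j'\in\bC^m\otimes\bC^{n-1}$. Then $W'=\sum_j\xi_j'\xi_j'^*$. After adding zero vectors, any
other decomposition $W'=\sum_l\eta_l\eta_l^*$ has the form $\eta_l=\sum_jU_{lj}\xi_j'$ with a
unitary matrix $U$. The vectors $\sum_jU_{lj}\xi_j$ decompose $W$, and each differs from $\eta_l$ by
a product vector.
\end{proof}

\section{Reduction of interpolation problems to pairs}\label{Sec-3}

Let $X=(X_1,\dots,X_r)$ and $Y=(Y_1,\dots,Y_r)$ be tuples of real symmetric matrices in $\bM_n$.
Choose $d$ with $(d-1)(d-2)\ge2r$. As in the classical trick for reducing the number of generators
of an operator algebra, we store $X$ in one block matrix
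$B_X=[B_{X,ij}]_{i,j=1}^d\in\bM_d\otimes\bM_n$. We put
\[
B_{X,ij}=B_{X,ji},\qquad B_{X,ii}=0,\qquad B_{X,1j}=I\quad(j\ge2),
\]
and the blocks with $2\le i<j\le d$ are $X_1,\dots,X_r,0,\dots,0$ in a fixed order. Define $B_Y$
likewise, and fix $t>0$ so small that
\[
G_X:=I+tB_X,\qquad G_Y:=I+tB_Y
\]
are positive and invertible. Let $D:=\mathrm{diag}(\lambda_1,\dots,\lambda_d)\otimes I$, where the
$\lambda_i$ are distinct positive numbers with mean one. Since the diagonal blocks of $G_X$ and
$G_Y$ equal $I$, every function $f$ satisfies
\begin{align}\label{F-3.1}
\tr(G_Xf(D))=\tr\,f(D)=\tr(G_Yf(D)).
\end{align}
In particular,
\[
p_X:=(G_X^{1/2}DG_X^{1/2},G_X),\qquad p_Y:=(G_Y^{1/2}DG_Y^{1/2},G_Y)
\]
are real pairs. The operator perspective of $p_X$ is $\phi_f(p_X)=G_X^{1/2}f(D)G_X^{1/2}$. So
\eqref{F-3.1} says that $p_X$ and $p_Y$ have the same maximal $f$-divergences. This forces any
channel between them to have a very special form.

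\begin{proposition}\label{P-3.1}
With the above notation the following hold:
\begin{itemize}
\item[\rm(1)] If a unital trace-preserving $dk$-positive map $\Theta:\bM_n\to\bM_n$ satisfies
$\Theta(X_l)=Y_l$ for all $l$, then $\delta_k(p_Y,p_X)=0$.
\item[\rm(2)] If $\delta_\infty(p_Y,p_X)=0$, then there is a unital completely positive map
$\Theta':\bM_n\to\bM_n$ with $\Theta'(X_l)=Y_l$ for all $l$.
\end{itemize}
\end{proposition}

\begin{proof}
The formula
\[
\Phi(G_Y^{1/2}yG_Y^{1/2})=G_X^{1/2}\Lambda(y)G_X^{1/2}
\]
defines a bijection $\Phi\leftrightarrow\Lambda$ of the $k$-positive maps on $\bM_d\otimes\bM_n$.
The map $\Phi$ is trace-preserving and takes $p_Y$ to $p_X$ if and only if
\begin{align}\label{F-3.2}
\Lambda(I)=I,\qquad\Lambda(D)=D,\qquad\Lambda^*(G_X)=G_Y.
\end{align}

(1)\enspace
The map $\Lambda:=\id_d\otimes\Theta^*$ is $k$-positive and satisfies \eqref{F-3.2}.

(2)\enspace
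Let $\Lambda$ be completely positive and satisfy \eqref{F-3.2}. Then $\Lambda(D^2)\ge D^2$, while
by \eqref{F-3.1},
\[
\tr(G_X\Lambda(D^2))=\tr(G_YD^2)=\tr(G_XD^2).
\]
As $G_X$ is invertible, $\Lambda(D^2)=D^2$. Hence $D$ is in the multiplicative domain of $\Lambda$.
The projections $E_i:=e_{ii}\otimes I$ are polynomials in $D$, so
$\Lambda(E_iyE_j)=E_i\Lambda(y)E_j$ for all $y$. The same identity then holds for $\Lambda^*$.
Comparing blocks in $\Lambda^*(G_X)=G_Y$ we obtain
\begin{align}\label{F-3.3}
\Lambda^*(E_i)=E_i,\qquad\Lambda^*(e_{ij}\otimes B_{X,ij})=e_{ij}\otimes B_{Y,ij}.
\end{align}
Thus $\Lambda^*$ is unital. For $j\ge2$ it fixes $V_j:=e_{1j}\otimes I$ as well as $V_j^*V_j=E_j$
and $V_jV_j^*=E_1$, so $V_j$ is in its multiplicative domain. Define a unital completely positive map
$\Theta'$ by $\Lambda^*(e_{11}\otimes y)=e_{11}\otimes\Theta'(y)$. For $2\le i<j$ we have
\[
e_{11}\otimes B_{X,ij}=V_i(e_{ij}\otimes B_{X,ij})V_j^*.
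\]
Applying $\Lambda^*$ and using \eqref{F-3.3} gives $\Theta'(B_{X,ij})=B_{Y,ij}$.
\end{proof}

The encoding costs a factor $d\approx\sqrt{2r}$ in the order of positivity. It is therefore useful
only if some $K$-positive map with $K$ much larger than $\sqrt r$ cannot be imitated by a completely
positive map on $r$ matrices. In the next section we reach $K$ proportional to $r$.

\section{Exact comparison and operator Schmidt rank three}\label{Sec-4}

\begin{lemma}\label{L-4.1}
For every sufficiently large $n$ there are traceless real symmetric matrices
$X_1,\dots,X_n,Z_1,\dots,Z_n\in\bM_n$ such that $H:=\sum_{i=1}^nX_i\otimes Z_i$ satisfies
\begin{itemize}
\item[\rm(a)] $|\<H\xi,\xi\>|\le400\sqrt K$ for every $K\le n$ and every unit vector $\xi$ of
Schmidt rank at most $K$,
\item[\rm(b)] $\tr\,H^2\ge n/10$.
\end{itemize}
\end{lemma}

\begin{proof}
The traceless real symmetric matrices, with the inner product $\Tr(yz)$, form a Euclidean space of
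dimension $m:=n(n+1)/2-1\in[n^2/2,n^2]$. Let the $X_i$ and $Z_i$ be independent copies of $n^{-1/2}$
times a standard Gaussian vector in this space. If complex matrices $y_i$ satisfy
$\sum_i\Tr(y_i^*y_i)\le v$, then the real and imaginary parts of $\sum_i\Tr(X_iy_i)$ are centered
Gaussians of variance at most $v/n$. Hence
\begin{align}\label{F-4.1}
\mathrm{Prob}\Bigl(\Bigl|\sum_i\Tr(X_iy_i)\Bigr|>s\Bigr)\le4e^{-ns^2/4v},
\end{align}
and likewise for the $Z_i$.

Consider a random real-multilinear form in at most four variables, each ranging over a normed space
of real dimension at most $2nK$. Suppose that its value at each point of the product of the unit
balls obeys the tail bound in \eqref{F-4.1}. Each ball has a $\frac18$-net with at most $17^{2nK}$
points, and the norm of the form is at most twice its maximum modulus on the product of the nets.
Take $s=10\sqrt{vK}$ and note that $17^8<e^{23}$. Then
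\begin{align}\label{F-4.2}
\mathrm{Prob}\bigl(\mbox{the norm of the form exceeds }20\sqrt{vK}\bigr)\le4e^{-2nK}.
\end{align}

First apply this with $K=v=1$ to $(c,y,y')\mapsto\sum_ic_i\<Z_iy,y'\>$ on $(\bC^n)^3$. With
probability tending to one,
\begin{align}\label{F-4.3}
\sum_i|\<Z_iy,y'\>|^2\le400\,\|y\|^2\|y'\|^2,\qquad y,y'\in\bC^n.
\end{align}
Condition on matrices $Z_i$ satisfying \eqref{F-4.3}. Let
$\xi=\sum_\alpha s_\alpha x_\alpha\otimes y_\alpha$ and
$\xi'=\sum_\beta s_\beta'x_\beta'\otimes y_\beta'$ be Schmidt decompositions of two vectors of norm
at most one. Then
\[
\<H\xi,\xi'\>=\sum_i\Tr(X_iw_i),\qquad
w_i:=\sum_{\alpha,\beta}s_\alpha s_\beta'\<Z_iy_\alpha,y_\beta'\>\,x_\alpha x_\beta'^*,
\]
and $\sum_i\Tr(w_i^*w_i)\le400$ by \eqref{F-4.3}. Every unit vector of Schmidt rank at most $K$ has
the form $(V\otimes I)\zeta$, where $V$ is an $n\times K$ contraction and
$\zeta\in\bC^K\otimes\bC^n$ is a unit vector. Apply \eqref{F-4.2} with $v=400$ to the form
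\[
(V,\zeta,V',\zeta')\,\longmapsto\,\<H(V\otimes I)\zeta,(V'\otimes I)\zeta'\>
\]
and sum over $K$. This shows that (a) holds with probability tending to one.

For (b), write $\tr\,H^2=\sum_{i,j}\tr(X_iX_j)\tr(Z_iZ_j)$. Each of $\tr\,X_i^2$, $\tr\,Z_i^2$ has
mean at least $1/2$ and variance at most $2/n^2$. By Chebyshev's inequality all of them are at least
$1/3$ with probability tending to one, and then the terms with $i=j$ contribute at least $n/9$. For
$i\ne j$ the variable $\tr(X_iX_j)$ has second moment $m/n^4\le n^{-2}$. So the sum of the terms with
$i\ne j$ has expected modulus at most one, and it is smaller than $n/90$ in modulus with probability
tending to one.
\end{proof}

The following is our first main theorem.

\begin{theorem}\label{T-4.2}
There is an absolute constant $C$ such that the following hold for every $k\in\bN$:
\begin{itemize}
\item[\rm(1)] There is a positive $W\in\bM_N\otimes\bM_{N'}$, with $N,N'\le Ck^3$, which has operator
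Schmidt rank three, is invariant under both partial transpositions, and has $\SN(W)=k+1$.
\item[\rm(2)] There are real pairs $p,q$ of size at most $Ck^3$ such that a trace-preserving
$k$-positive map takes $p$ to $q$, while no trace-preserving map $\Phi_1+\rt\circ\Phi_2$ with
$(k+1)$-positive $\Phi_1,\Phi_2$ does.
\end{itemize}
\end{theorem}

\begin{proof}
(1)\enspace
Let $n:=C_0k^2$, $d:=\lceil2\sqrt n\,\rceil$ and $K:=dk$. We take the absolute integer $C_0$ so large
that Lemma \ref{L-4.1} applies, $(d-1)(d-2)\ge2n$ and $K\le10^{-13}n$. With the matrices of that
lemma define
\[
\Theta(y):=\tr(y)I+{1\over400\sqrt K}\sum_{i=1}^n\tr(X_iy)Z_i,\qquad Y_i:=\Theta(X_i).
\]
The map $\Theta$ is unital and trace-preserving, and the $Y_i$ are real symmetric. The Choi matrix
of $\Theta$ is $n^{-1}(I+H/(400\sqrt K))$, so $\Theta$ is $K$-positive by (a). Hence
$\delta_k(p_Y,p_X)=0$ by Proposition \ref{P-3.1}(1).

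Suppose that $\delta_\infty(p_Y,p_X)=0$, and let $\Theta'$ be given by Proposition \ref{P-3.1}(2).
By (a) we have $H\le400\sqrt n\,I$. Applying $\Theta'\otimes\id$ gives
$\sum_iY_i\otimes Z_i\le400\sqrt n\,I$. Evaluating at the unit vector
$n^{-1/2}\sum_je_j\otimes e_j$ and using (b), we obtain
\[
400\sqrt n\ge\sum_i\tr(Y_iZ_i)={\tr\,H^2\over400\sqrt K}\ge{n\over4000\sqrt K}.
\]
This contradicts $K\le10^{-13}n$. Therefore $\delta_\infty(p_Y,p_X)>0$.

Now Lemma \ref{L-2.3} provides a positive operator of the form \eqref{F-2.1}, with $(a,b)=p_Y$,
whose Schmidt number exceeds $k$. Both tensor factors have dimension $N=dn=O(k^3)$. Compress the
second factor by one coordinate at a time. The form \eqref{F-2.1} is retained, and by Lemma
\ref{L-2.4} we reach an operator $W$ with $\SN(W)=k+1$. Its operator Schmidt rank is exactly three,
since otherwise it would be separable \cite{Ca1,DDN}.

(2)\enspace
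Let $W=a\otimes A+b\otimes B+T\otimes I$ be the operator just obtained. There is a $k$-positive map
$\Phi$ with $\<\Phi,W\><0$. Adding a small multiple of $y\mapsto\tr(y)I$, we may assume that
$Z:=\Phi^*(I)$ is invertible. Averaging $\Phi$ with $\rt\circ\Phi\circ\rt$ does not change
$\<\Phi,W\>$, so we may also assume that $\Phi$ commutes with $\rt$. Then $Z$ is real. Put
\[
\widetilde\Phi(y):=\Phi(Z^{-1/2}yZ^{-1/2}),\qquad
p:=\Bigl({Z^{1/2}aZ^{1/2}\over\tr(Za)},{Z^{1/2}bZ^{1/2}\over\tr(Zb)}\Bigr),\qquad
q:=\widetilde\Phi(p).
\]
The map $\widetilde\Phi$ is trace-preserving and $k$-positive, and $p,q$ are real pairs. The operator
$\widetilde W:=(Z^{1/2}\otimes I)W(Z^{1/2}\otimes I)$ has the form \eqref{F-2.1} for $p$, has Schmidt
number $k+1$, and satisfies $\<\widetilde\Phi,\widetilde W\>=\<\Phi,W\><0$. By \eqref{F-2.2}, every
trace-preserving map taking $p$ to $q$ has the same negative pairing with $\widetilde W$. Such a map
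is not $(k+1)$-positive. Hence $\delta_{k+1}(p,q)>0$, and Lemma \ref{L-2.2} completes the proof.
\end{proof}

Padding with zeros, we see that on $\bC^N\otimes\bC^N$ the largest Schmidt number of a state of
operator Schmidt rank at most three that is invariant under partial transposition is at least
$cN^{1/3}$, with an absolute constant $c>0$. We do not claim that the exponent is optimal.

Part (2) shows that divergences which are monotone under $k$-positive maps, for one fixed $k$, can
never characterize convertibility of pairs by channels, even up to transposition. It also yields
divergences that do distinguish these maps from channels.

\begin{corollary}\label{C-4.3}
For every $k\in\bN$ there is a function $\mathbb D\ge0$ on the pairs of matrices of all sizes with
the following properties:
\begin{itemize}
\item[\rm(1)] $\mathbb D$ is jointly convex and Lipschitz for $\|\cdot\|_1$, and $\mathbb D(a,b)=0$
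if and only if $a=b$.
\item[\rm(2)] $\mathbb D(\Lambda(p))\le\mathbb D(p)$ for every pair $p$ and every trace-preserving
decomposable map $\Lambda$.
\item[\rm(3)] $\mathbb D(\Phi(p))>\mathbb D(p)$ for some pair $p$ and some trace-preserving
$k$-positive map $\Phi$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $p,q$ from Theorem \ref{T-4.2}(2) and $W,A,B,T$ from Lemma \ref{L-2.3}. For an arbitrary pair
$(x,y)$ set
\[
F(x,y):=\max_\Lambda\bigl\{-\tr(\Lambda(x)A)-\tr(\Lambda(y)B)\bigr\},
\]
where $\Lambda$ runs over the trace-preserving decomposable maps into the algebra containing $A,B$.
This function is jointly convex and Lipschitz, and it satisfies (2). Let $\mu$ be the least
eigenvalue of $A+B$. Maps of rank one show that $F\ge-\mu$, and equality holds when $x=y$.

The operator $W$ and its partial transpose are positive, so $\<\Lambda,W\>\ge0$ for decomposable
$\Lambda$. By \eqref{F-2.2} this gives $F(p)\le\tr\,T$. On the other hand, the choice $\Lambda=\id$
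and \eqref{F-2.3} give $F(q)>\tr\,T$. Hence $\mathbb D(x,y):=F(x,y)+\mu+\eps\|x-y\|_1$ has the
required properties for small $\eps>0$.
\end{proof}

No additivity under tensor products is asserted for $\mathbb D$.

\section{Matrix models of pairs in a II$_1$ factor}\label{Sec-5}

The construction above gives no lower bound on the error made by channels that is independent of
$k$. To obtain one we pass to infinite dimensions. In the rest of the paper, $(\cM,\tau)$ is a II$_1$
factor generated by a pair $(a,b)$ of \emph{invertible} elements.

\begin{definition}\label{D-5.1}\rm
\begin{itemize}
\item[(1)] A \emph{matrix model} of $(a,b)$ is a sequence of pairs $p_n=(a_n,b_n)$ in $\bM_{d_n}$
such that $C^{-1}I\le a_n,b_n\le CI$ for some constant $C$ and
\[
\tr\,P(a_n,b_n)\,\longrightarrow\,\tau(P(a,b))
\]
for every non-commutative polynomial $P$. It is \emph{$k$-Cauchy} if $\delta_k(p_n,p_m)\to0$ as
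$n,m\to\infty$.
\item[(2)] We say that $\cM$ has the \emph{$k$-positive approximation property} if some net of normal
unital $k$-positive maps $\cM\to\cM$ of finite rank converges to the identity in the point-weak*
topology.
\end{itemize}
\end{definition}

For $k=\infty$ the property in (2) is semidiscreteness. By \cite{EL,Co} it holds if and only if $\cM$
is hyperfinite, that is, generated by an increasing sequence of matrix subfactors.

Given a matrix model and a free ultrafilter $\omega$ on $\bN$, let $\cQ:=\prod_\omega\bM_{d_n}$ be
the tracial ultraproduct. The assignment $a\mapsto(a_n)$, $b\mapsto(b_n)$ extends to a
trace-preserving embedding, by which we regard $\cM$ as a subalgebra of $\cQ$.

The first lemma is a special case of Petz's theory of sufficiency \cite{Pe}. We give a direct proof,
based on the variational formula for a parallel sum of quadratic forms \cite{PW}.

\begin{lemma}\label{L-5.2}
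Let $S:\cM\to\cM$ be a unital $2$-positive map that preserves the states $\rho:=\tau(a\,\cdot)$ and
$\sigma:=\tau(b\,\cdot)$. Then $S=\id$.
\end{lemma}

\begin{proof}
Since $\sigma$ is faithful and normal, $S$ is normal. If $S(y)=y$, then $S(y^*y)\ge y^*y$, and both
sides have the same value under $\sigma$; thus $S(y^*y)=y^*y$. By polarization, the fixed points of
$S$ form a von Neumann subalgebra $\cN$.

For $s>\|a\|\,\|b^{-1}\|$ put $y_s:=\sum_{j\ge0}(-s)^{-j}a^jb^{-j}$, so that $ay_s=s(1-y_s)b$.
Consider
\[
F_s(y):=\rho(yy^*)+s\,\sigma((1-y)^*(1-y)),\qquad y\in\cM.
\]
Expansion gives $F_s(y_s+z)=F_s(y_s)+\rho(zz^*)+s\,\sigma(z^*z)$, so $y_s$ is the unique minimizer
of $F_s$. The Schwarz inequality gives $F_s(S(y_s))\le F_s(y_s)$. Hence $y_s\in\cN$ for all large
$s$, and so $a^jb^{-j}\in\cN$ for all $j\ge0$.

The operator $\Delta:y\mapsto ayb^{-1}$ on $L^2(\cM)$ is bounded, positive and invertible, and
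$\Delta^j1=a^jb^{-j}$. Approximating $\lambda^{it}$ by polynomials on its spectrum shows that
$w_t:=a^{it}b^{-it}=\Delta^{it}1$ belongs to $L^2(\cN)\cap\cM=\cN$. Let $\cN_0\subseteq\cN$ be the
von Neumann algebra generated by the $w_t$. Since $b^{is}w_tb^{-is}=w_s^*w_{s+t}$, it is invariant
under conjugation by $b^{is}$. Differentiation gives
\[
[\log b,\cN_0]\subseteq\cN_0,\qquad\log a-\log b\in\cN_0.
\]
Let $h$ be the image of $\log b$ under the trace-preserving conditional expectation onto $\cN_0$.
For $y\in\cN_0$, applying this expectation to $[\log b,y]$ gives $[\log b,y]=[h,y]$. So
$z:=\log b-h$ commutes with $\cN_0$. Both $\log a$ and $\log b$ lie in $z+\cN_0$, whence $z$ is
central in $\cM$ and is a scalar. Thus $\cN_0=\cM$.
\end{proof}

\begin{lemma}\label{L-5.3}
Assume that $\cM$ has the $k$-positive approximation property. Then for every $\eta>0$ there is a
unital \emph{trace-preserving} $k$-positive map $T:\cM\to\cM$ of finite rank with
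$\|T(a)-a\|_2\le\eta$ and $\|T(b)-b\|_2\le\eta$.
\end{lemma}

\begin{proof}
Let $\eps>0$, and let $y$ denote either $a/\|a\|$ or $b/\|b\|$. Apply Mazur's theorem in
$L^1\oplus L^2\oplus L^2$ to the net in Definition \ref{D-5.1}(2). We obtain a normal unital
$k$-positive map $S$ of finite rank such that $\|S(y)-y\|_2\le\eps$ and
$\tau\circ S=\tau(h\,\cdot)$ with $\|h-1\|_1\le\eps$. Put
\[
g:=\max(h,1)^{-1/2},\qquad h':=ghg=\min(h,1),\qquad
\gamma:=\tau(1-h')=\tau(1-S(g^2))\le\eps,
\]
and define
\[
T(x):=S(gxg)+\gamma^{-1}\tau((1-h')x)\,(1-S(g^2)),
\]
the second term being omitted if $\gamma=0$. This map is unital, trace-preserving, $k$-positive and
of finite rank. For $x=y$ the second term has $2$-norm at most $\sqrt\eps$. Since
$(1-g)^2\le1-g\le(h-1)_+$, the element $z:=gyg-y$ satisfies $\|z\|_2\le2\sqrt\eps$, and
$\|z\|\le2$. Kadison's inequality gives
\[
\|S(z)\|_2^2\le\tau(hz^2)\le\|z\|_2^2+4\eps\le8\eps.
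\]
Therefore $\|T(y)-y\|_2\le\eps+4\sqrt\eps$, and $\eps$ is arbitrary.
\end{proof}

The finiteness of $k$ is essential in the next lemma; compare \cite{RS}.

\begin{lemma}\label{L-5.4}
Let $E\subseteq\cQ$ be a finite-dimensional self-adjoint subspace containing $1$. Let $k\in\bN$ and
$0<\eta<1$. Then there are unital trace-preserving $k$-positive maps $L_n:E\to\bM_{d_n}$ such that
$(L_n(y))_n$ represents $(1-\eta)y+\eta\tau(y)1$ for every $y\in E$.
\end{lemma}

\begin{proof}
For a map $L$ on $E$ write $L^{(k)}:=\id_k\otimes L$. Lifting a self-adjoint basis of $E$ that
contains $1$, we obtain unital $*$-preserving linear maps $\ell_n:E\to\bM_{d_n}$ such that
$(\ell_n(y))_n$ represents $y$ and $c:=\sup_n\|\ell_n^{(k)}\|<\infty$. The set
\[
\mathcal K:=\{y\in\bM_k\otimes E:y\ge0,\ \tau^{(k)}(y)=I_k\}
\]
is compact, because $\|y\|_1=1$ on it and $E$ is finite-dimensional. Let $\delta:=\eta/(2+c)$, and
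choose a finite $\delta$-net $y_1,\dots,y_J$ of $\mathcal K$ for the operator norm.

Each sequence $(\ell_n^{(k)}(y_j))_n$ represents a positive element. Hence the spectral subspace of
$\ell_n^{(k)}(y_j)$ for $(-\infty,-\delta)$ has dimension $o(d_n)$ along $\omega$. A vector in
$\bC^k\otimes\bC^{d_n}$ has $k$ components in $\bC^{d_n}$. Let $Q_n$ be the projection onto the span
of all components of all vectors in these $J$ subspaces, and let $P_n:=I-Q_n$. Then
$\lim_\omega\tr\,Q_n=0$, and $\bC^k\otimes P_n\bC^{d_n}$ is orthogonal to each of the subspaces. It
follows that the unital maps
\[
\ell_n'(y):=P_n\ell_n(y)P_n+\tau(y)Q_n
\]
still represent the inclusion of $E$ and satisfy $\ell_n'^{(k)}(y)\ge-(1+c)\delta I$ on
$\mathcal K$. The maps
\[
\ell_n''(y):=\ell_n'(y)+(\tau(y)-\tr\,\ell_n'(y))I
\]
are unital and trace-preserving, and $\|\ell_n''^{(k)}-\ell_n'^{(k)}\|\to0$ along $\omega$. So for
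all $n$ in some member of $\omega$ we have $\ell_n''^{(k)}(y)\ge-\eta I$ on $\mathcal K$. For these
$n$ put $L_n:=(1-\eta)\ell_n''+\eta\tau(\cdot)I$, and for the other $n$ put $L_n:=\tau(\cdot)I$.
Then $L_n^{(k)}\ge0$ on $\mathcal K$.

Finally, if $y\in\bM_k\otimes E$ is positive and $\eps>0$, then conjugation by the scalar matrix
$(\tau^{(k)}(y)+\eps I_k)^{-1/2}$ takes $y+\eps1$ into $\mathcal K$. Thus
$L_n^{(k)}(y+\eps1)\ge0$, and we let $\eps\searrow0$.
\end{proof}

\section{Asymptotic comparison and approximation properties}\label{Sec-6}

Our second main theorem reads as follows.

\begin{theorem}\label{T-6.1}
Let $\cM$ be a II$_1$ factor generated by a pair $(a,b)$ of invertible elements that has a matrix
model, and let $2\le k\le\infty$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] some matrix model of $(a,b)$ is $k$-Cauchy;
\item[\rm(ii)] every matrix model of $(a,b)$ is $k$-Cauchy;
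\item[\rm(iii)] $\cM$ has the $k$-positive approximation property.
\end{itemize}
When they hold, the maps in {\rm(ii)} can be chosen unital. In particular, a matrix model is Cauchy
for channels if and only if $\cM$ is hyperfinite.
\end{theorem}

Two matrix models can be interlaced into one. So (ii) says that any two matrix models are
asymptotically equivalent under $k$-positive maps.

\begin{proof}
(iii)$\implies$(ii).\enspace
Let $(p_n)$ be a matrix model. Let $\eps_n$ be the infimum of
\[
\|\Theta(a)-a_n\|_2+\|\Theta(b)-b_n\|_2
\]
over all unital trace-preserving $k$-positive maps $\Theta:\cM\to\bM_{d_n}$. We first show that
$\eps_n\to0$. Fix a free ultrafilter $\omega$ and $0<\eta<1$.

If $k<\infty$, take $T$ from Lemma \ref{L-5.3} and take $L_n$ from Lemma \ref{L-5.4} for
$E:=T(\cM)$. If $k=\infty$, choose a matrix subfactor $E\cong\bM_l$ whose trace-preserving
conditional expectation $T$ moves $a$ and $b$ by at most $\eta$ in $2$-norm. Then take $L_n$ from
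Lemma \ref{L-5.4} with $l$ in place of $k$. An $l$-positive map on $\bM_l$ is completely positive.
So in both cases $L_n\circ T$ is unital, trace-preserving and $k$-positive, and
\[
\lim_\omega\|L_n(T(a))-a_n\|_2=\|(1-\eta)T(a)+\eta1-a\|_2\le\eta(1+\|a\|_2).
\]
The same holds for $b$. Since $\eta$ and $\omega$ are arbitrary, $\eps_n\to0$.

Choose maps $\Theta_n$ as above with $\|\Theta_n(a)-a_n\|_2\to0$ and $\|\Theta_n(b)-b_n\|_2\to0$.
Their adjoints $\Theta_n^*:\bM_{d_n}\to\cM$ are also unital, trace-preserving and $k$-positive. By
Kadison's inequality all these maps contract the $2$-norm of self-adjoint elements. Hence
\[
\|\Theta_n^*(a_n)-a\|_2^2\le\|a_n\|_2^2-2\,\tr(a_n\Theta_n(a))+\|a\|_2^2\,\longrightarrow\,0,
\]
and similarly for $b$. Therefore $\Theta_m\circ\Theta_n^*$ takes $p_n$ to $p_m$ with an error that
tends to zero in $2$-norm, hence in $1$-norm, as $n,m\to\infty$.

(ii)$\implies$(i) is obvious.

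(i)$\implies$(iii).\enspace
Let $(p_n)$ be a $k$-Cauchy model, with $C$ as in Definition \ref{D-5.1}, and let $0<\eps<1$. Fix
$n$ such that for all $m\ge n$ there are trace-preserving $k$-positive maps
$\Phi_m:\bM_{d_m}\to\bM_{d_n}$ and $\Psi_m:\bM_{d_n}\to\bM_{d_m}$ with
\[
\|\Phi_m(p_m)-p_n\|_1\le\eps,\qquad\|\Psi_m(p_n)-p_m\|_1\le\eps.
\]

We first make the $\Psi_m$ uniformly bounded in operator norm. Let $e_m$ be the spectral projection
of $\Psi_m(b_n)$ for $[0,2C]$. Then
\[
2C\,\tr(I-e_m)\le\tr((I-e_m)\Psi_m(b_n))\le\eps+C\,\tr(I-e_m),
\]
so the middle term is at most $2\eps$. The map
\[
\Psi_m'(y):=e_m\Psi_m(y)e_m+\tr((I-e_m)\Psi_m(y))I
\]
is trace-preserving and $k$-positive, and $\Psi_m'(I)\le C\Psi_m'(b_n)\le C(2C+1)I$. For
$y\in\{a_n,b_n\}$ we have $y\le C^2b_n$, whence $\tr((I-e_m)\Psi_m(y))\le2C^2\eps$. By the
Cauchy--Schwarz inequality,
\[
\|\Psi_m(y)-e_m\Psi_m(y)e_m\|_1\le2\|(I-e_m)\Psi_m(y)\|_1\le2C\sqrt{2\eps}.
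\]
Thus $\|\Psi_m'(p_n)-p_m\|_1\le C'\sqrt\eps$, where $C'$ depends only on $C$.

Fix a free ultrafilter $\omega$, and let $\mathcal E:\cQ\to\cM$ be the trace-preserving conditional
expectation. Define
\[
\alpha(y):=\lim_{m\to\omega}\Phi_m(y_m)\quad(y=(y_m)\in\cM),\qquad
\beta(z):=\mathcal E\bigl((\Psi_m'(z))_m\bigr)\quad(z\in\bM_{d_n}).
\]
The map $\alpha:\cM\to\bM_{d_n}$ is well defined because the $\Phi_m$ contract the $1$-norm. It is
$k$-positive because positive matrices over $\cQ$ have positive representatives. Hence
$\beta\circ\alpha$ is a trace-preserving $k$-positive map of finite rank on $\cM$. It moves $a$ and
$b$ by at most $\eps+C'\sqrt\eps$ in $1$-norm. Its adjoint $S_\eps:\cM\to\cM$ is therefore normal,
unital, $k$-positive and of finite rank, and
\[
\|\rho\circ S_\eps-\rho\|\,\longrightarrow\,0,\qquad\|\sigma\circ S_\eps-\sigma\|\,\longrightarrow\,0
\qquad(\eps\searrow0).
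\]
By compactness a subnet of $(S_\eps)$ converges in the point-weak* topology. The limit is unital and
$2$-positive and preserves $\rho$ and $\sigma$. By Lemma \ref{L-5.2} it is the identity.
\end{proof}

It remains to see that (iii) really separates finite $k$ from $k=\infty$. The factor $L(\bF_2)$ of
the free group on two generators is not hyperfinite. On the other hand we have the following result
of \cite{DH}, whose proof we recall.

\begin{lemma}\label{L-6.2}
The factor $L(\bF_2)$ has the $k$-positive approximation property for every $k\in\bN$.
\end{lemma}

\begin{proof}
Let $P_l$ be the projection of $L(\bF_2)$ onto the span of the words of length $l$. Haagerup
\cite{Ha} proved that $\|P_ly\|\le(l+1)\|P_ly\|_2$ and that $\sum_lt^lP_l$ is completely positive for
$0<t<1$. Since $\|P_ly\|_2^2\le\|P_ly\|\,\|y\|_1$, we get $\|P_ly\|\le(l+1)^2\|y\|_1$. Given
$t,\eta\in(0,1)$, choose $R$ with $k\sum_{l>R}(l+1)^2t^l\le\eta$, and put
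\[
S:=(1-\eta)\sum_{l\le R}t^lP_l+\eta P_0.
\]
Let $y=[y_{ij}]_{i,j=1}^k\ge0$ with $\tau^{(k)}(y)=I_k$. Then $\|y_{ij}\|_1\le1$, so
$\sum_{l>R}t^lP_l^{(k)}(y)$ has norm at most $\eta$, and $S^{(k)}(y)\ge0$. As at the end of the proof
of Lemma \ref{L-5.4}, it follows that $S$ is $k$-positive. These normal unital maps of finite rank
tend to the identity as $t\to1$ and $\eta\to0$.
\end{proof}

\begin{example}\label{E-6.3}\rm
The matrices $g_1=\begin{bmatrix}1&2\\0&1\end{bmatrix}$ and
$g_2=\begin{bmatrix}1&0\\2&1\end{bmatrix}$ generate a free subgroup of $SL_2(\mathbb Z)$. For an odd
prime $\ell$ let $u_1,u_2$ be the permutation matrices by which they act in the regular
representation of $SL_2(\mathbb Z/\ell\mathbb Z)$. Put
\[
p_\ell:=\Bigl(I+{u_1+u_1^*\over4},\ I+{u_2+u_2^*\over4}\Bigr).
\]
These are real pairs with spectra in $[1/2,3/2]$. A non-trivial word in $g_1,g_2$ remains non-trivial
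modulo all large $\ell$, so $(p_\ell)$ is a matrix model of a pair $(a,b)$ of free elements with
arcsine distributions. Each of $a,b$ generates a diffuse abelian algebra, and thus they generate a
copy of $L(\bF_2)$. By Theorem \ref{T-6.1} and Lemmas \ref{L-6.2} and \ref{L-2.2},
\begin{align}\label{F-6.1}
\lim_{\ell,\ell'\to\infty}\delta_k(p_\ell,p_{\ell'})=0\quad\mbox{for every $k\in\bN$},\qquad
\limsup_{\ell,\ell'\to\infty}\delta_\dec(p_\ell,p_{\ell'})>0.
\end{align}
\end{example}

For a pair $p=(a,b)$ of invertible matrices let $D(p):=\tr\,a(\log a-\log b)$ be its relative
entropy.

\begin{corollary}\label{C-6.4}
There is an absolute constant $c>0$ such that the following hold for every $k\in\bN$ and every
$\eps>0$:
\begin{itemize}
\item[\rm(1)] There are real pairs $p,q$ with spectra in $[1/2,3/2]$ such that
\[
\delta_k(p,q)<\eps,\qquad\delta_k(q,p)<\eps,\qquad\delta_\dec(p,q)\ge c.
\]
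\item[\rm(2)] There are a real pair $q$ with spectra in $[1/2,3/2]$ and a unital trace-preserving
$k$-positive map $\Phi$ such that
\[
|D(q)-D(\Phi(q))|<\eps,\qquad\delta_\dec(\Phi(q),q)\ge c.
\]
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{F-6.1} there are $c>0$ and primes $\ell_j,\ell_j'\to\infty$ with
$\delta_\dec(p_{\ell_j},p_{\ell_j'})\ge2c$. Taking $j$ large gives (1).

Fix $k\ge2$, which is enough. By Theorem \ref{T-6.1} there are unital trace-preserving $k$-positive
maps $\Phi_j$ with $\|\Phi_j(p_{\ell_j'})-p_{\ell_j}\|_1\to0$. The pairs $\Phi_j(p_{\ell_j'})$ have
spectra in $[1/2,3/2]$, so they again form a matrix model of $(a,b)$. Uniform approximation of the
logarithm by polynomials shows that $D(\Phi_j(p_{\ell_j'}))$ and $D(p_{\ell_j'})$ have the same
limit. Moreover,
\[
\delta_\dec(\Phi_j(p_{\ell_j'}),p_{\ell_j'})\ge2c-\|\Phi_j(p_{\ell_j'})-p_{\ell_j}\|_1\ge c
\]
for large $j$. This proves (2).
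\end{proof}

\begin{remark}\label{R-6.5}\rm
(1)\enspace
If $\Phi$ is a channel, then \cite{JRSWW} gives
$\delta_\infty(\Phi(q),q)\le2(D(q)-D(\Phi(q)))^{1/2}$ in all dimensions. If $\Phi$ is only positive
and the relative entropy is preserved exactly, then a decomposable recovery exists \cite{LW}.
Corollary \ref{C-6.4}(2) shows that the two statements have no common dimension-free extension,
however large $k$ is. It leaves room for approximate recovery by \emph{positive} maps, which is
anticipated in \cite{LW}. The constant $c$ comes from a compactness argument, and we have not
estimated it.

(2)\enspace
The behavior in \eqref{F-6.1} is typical. Take two sequences of positive matrices of trace one whose
spectra lie in a fixed compact subset of $(0,\infty)$ and have atomless limit distributions, and
rotate them by independent Haar unitaries. By asymptotic freeness \cite{Vo}, the result is almost
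surely a matrix model of a pair generating $L(\bF_2)$. It is then $k$-Cauchy for every finite $k$,
and it is not Cauchy for channels.
\end{remark}

\end{document}
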